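# Generalized symmetries, conservation laws and invariant reductions of nonlinear Helmholtz equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-component nonlinear Helmholtz (NLH) system of non-paraxial optics with an arbitrary analytic, phase-covariant nonlinearity, and we classify its local symmetries and conservation laws with no bound on their order. When the nonlinearity derives from a potential, a symmetry or conservation-law multiplier of order higher than one exists if and only if a linear subsystem splits off. In particular, the scalar NLH equation with any nonconstant real intensity response has only point symmetries and exactly four conservation laws. Its isotropic $N$-component version has exactly $3+N(2N-1)$. Higher symmetries are also excluded for non-conservative couplings that are nonlinear in every combination of components. For the Kerr equation we show that, contrary to an earlier report, some symmetry reductions lack the Painlevé property, and we determine exactly which. We close with a comparison with the nonlinear Schrödinger and sine-Gordon equations.

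## 1. Introduction

Point symmetries of a nonlinear wave equation supply reductions and special solutions, but they say little about integrability. Soliton equations are distinguished by their *generalized* symmetries and conservation laws, which depend on derivatives of arbitrarily high order [1]. A computation at a fixed order cannot rule these out. One needs an argument that covers all orders together.

Here we give such an argument for the nonlinear Helmholtz (NLH) equation
$$
iq_t+kq_{tt}+q_{xx}+\gamma|q|^2q=0,\qquad k\gamma\ne0, \tag{1}
$$
and for the whole family
$$
i\mathbf q_t+k\mathbf q_{tt}+\mathbf q_{xx}+G(\mathbf q)=0,\qquad G(e^{i\theta}\mathbf q)=e^{i\theta}G(\mathbf q). \tag{2}
$$
The envelope $\mathbf q$ has $N$ complex components, $t$ and $x$ are the longitudinal and transverse coordinates, and the real constant $k\neq0$ measures non-paraxiality. The family contains the power-law, saturable and coupled models of Refs. [2–4]. Setting $k=0$ in Eq. (1) gives the integrable nonlinear Schrödinger (NLS) equation.

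Sakkaravarthi, Johnpillai, Durga Devi, Kanna and Lakshmanan [5] found the four point symmetries of Eq. (1). They reported that its reductions are all Painlevé integrable, and stated without proof that the equation itself is non-integrable and has too few conserved quantities. Tamilselvan, Kanna and Govindarajan [6] later showed that Eq. (1) fails the Painlevé test. That test does not determine its symmetries or conservation laws.

A change of phase turns Eq. (2) into a Klein–Gordon system, for which more is known. Zhiber and Shabat [7] classified the equations for one real field that have higher symmetries. With three or more independent variables, Meshkov [8] showed that Lagrangian scalar fields have higher symmetries only if a linear subsystem separates. With two variables this is false, as the sine-Gordon equation shows. In that case Meshkov reduced the search for integrable systems to polynomial symmetries [9] and listed vector equations with third-order symmetries [10]. Phase-invariant integrable models do exist if derivative couplings are allowed [11]. Gabai et al. [12] argued from tree-level amplitudes that an $O(N)$-invariant potential cannot suppress particle production. To our knowledge, no classification at all orders has been given for the class (2).

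We pursue three aims. The first and main one is to prove that phase covariance restores, in two variables, the rigidity found in higher dimensions in Ref. [8]. The second is to list all symmetries and conservation laws of the indecomposable conservative systems, which include Eq. (1). The third is to complete and correct the list of reductions in Ref. [5] and to decide which of them have the Painlevé property.

Section 2 sets up the determining equations and Section 3 solves them. Section 4 treats the reductions, Section 5 makes the comparison with integrable equations, and Section 6 concludes. Three supporting proofs are placed in the appendices.

## 2. General algorithm for higher symmetries and conservation laws

Let $G$ be real-analytic on a connected open set $\mathcal O\subset\mathbb C^N$ that is invariant under phase rotations. Put $\psi=e^{it/2k}\mathbf q$ and $u=(\operatorname{Re}\psi,\operatorname{Im}\psi)\in\mathbb R^n$, where $n=2N$. Regarding $G$ as a map into $\mathbb R^n$, we obtain
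$$
\Delta\equiv ku_{tt}+u_{xx}-F(u)=0,\qquad F(u)=-\frac{u}{4k}-G(u). \tag{3}
$$
We write $M=F'(u)$ for the Jacobian matrix, so that $(\partial_vM)w=F''(v,w)$ for constant vectors $v,w$.

Taking $\theta=\pi$ in Eq. (2) shows that $F$ is odd and $M$ is even. An identity between analytic functions on $\mathcal O$ that holds on a ball holds everywhere, so its even and odd parts hold separately. We refer to this as *parity*.

We say that there is a *linear subsystem* if
$$
PF(u)=M_1Pu \tag{4}
$$
for some constant matrices $P\ne0$ and $M_1$. Then $Pu$ obeys a closed linear system. Complex matrices give the same notion, as one sees by taking real and imaginary parts. If there is no linear subsystem, the components of $F$ are linearly independent.

Choose $\varkappa$ with $\varkappa^2=-k$ and set $z=(x+t/\varkappa)/2$ and $\bar z=(x-t/\varkappa)/2$. Equation (3) becomes $u_{z\bar z}=F(u)$. On its solutions we use the coordinates $z,\bar z$, $u_j=\partial_z^ju$ and $\bar u_j=\partial_{\bar z}^ju$, with $u_0=\bar u_0=u$. The total derivatives are
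$$
\bar D=\partial_{\bar z}+\sum_{j\ge0}\bar u_{j+1}\cdot\partial_{\bar u_j}+\sum_{j\ge1}(D^{j-1}F)\cdot\partial_{u_j} \tag{5}
$$
and its *mirror image* $D$, obtained by exchanging barred and unbarred symbols.

All considerations are local. Functions are smooth and complex-valued, and depend on finitely many coordinates ranging over a product of balls. For $k>0$ the barred coordinates are complex conjugates, and partial derivatives are Wirtinger derivatives. A function *does not involve* a coordinate if the corresponding derivative vanishes. Thus, for $k>0$, a "function of $z$" is holomorphic.

A generalized symmetry is identified with its characteristic $Q$ restricted to solutions [1]. Conservation laws are counted modulo trivial ones. Since Eq. (3) has Cauchy–Kovalevskaya form, they correspond one-to-one to *multipliers*: functions $Q$, free of $u_{tt}$ and its derivatives, such that $Q\cdot\Delta$ is a total divergence. Every multiplier solves the adjoint of the linearized equation [13]. Both problems therefore lead to
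$$
D\bar DQ=\hat MQ, \tag{6}
$$
with $\hat M=M$ for symmetries and $\hat M=M^T$ for multipliers.

Introduce the matrices $A_j=\partial Q/\partial u_j$. For $j\ge1$ we have $[\partial_{u_j},D]=\partial_{u_{j-1}}$, and for $j\geq 0$ we have $\partial(D^iF)/\partial u_j=\binom ijD^{i-j}M$. Differentiating Eq. (6) with respect to $u_j$ then gives
$$
\bar DA_{j-1}+D\bar DA_j+\sum_{i\ge j}\binom ij\,(A_i+DA_{i+1})\,D^{i-j}M=\hat MA_j,\qquad j\ge1. \tag{7}
$$

We solve these equations from the top downwards, so we must invert $\bar D$. Give $\bar z$ weight $1$ and $u_j$ weight $j$. Let $\mathcal K$ be the ring of polynomials in $\bar z$ whose coefficients are functions of $z$. Call a function *of even type* if it is a finite $\mathcal K$-linear combination of even analytic functions of $u$.

**Lemma 1.** *Suppose that there is no linear subsystem, and let $\bar DJ=h$.*

*(a) If $h$ is a polynomial in $\bar z,u_1,u_2,\dots$ of weighted degree at most $p$, with coefficients depending on $(z,u)$, then $J$ is a polynomial in the same variables of weighted degree at most $p+1$, with coefficients depending on $z$ alone. If $h=0$, then $J=J(z)$.*

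*(b) If $h$ is of even type, then $J\in\mathcal K$.*

The proof is in Appendix A. It uses the characteristic Lie algebra of Shabat and co-workers [14]. Part (a) is a version of the polynomiality principle of Ref. [9].

## 3. Higher symmetry analysis of the nonlinear Helmholtz system (2)

We call the system *conservative* if $F=\nabla V$ for a real function $V$. We call a conservative system *indecomposable* if no proper nonzero subspace of $\mathbb R^n$ is invariant under all the matrices $M(u)$. This means that no orthogonal change of fields decouples it.

**Theorem 1.** *Assume one of the following conditions.*

*(i) No nontrivial linear combination of the components of $G$ is a linear function of $u$.*

*(ii) The system is conservative and has no linear subsystem.*

*Then every generalized symmetry and every multiplier has the form*
$$
Q=C_1(t,x)u_t+C_2(t,x)u_x+B(t,x)u+b(t,x), \tag{8}
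$$
*and the space of conservation laws is finite-dimensional. Conversely, a conservative system with a linear subsystem has symmetries and multipliers of arbitrarily high order.*

**Theorem 2.** *The generalized symmetries of an indecomposable conservative system are exactly the point symmetries*
$$
Q=c_1u_t+c_2u_x+c_3(kxu_t-tu_x)+\mu(tu_t+xu_x)+Bu,\qquad MBu=(B+2\mu)F, \tag{9}
$$
*where the numbers $c_i,\mu$ and the matrix $B$ are real constants. Such a $Q$ is a multiplier if and only if $B^T=-B$. The number of independent conservation laws lies between $4$ and $3+N(2N-1)$. The upper value is attained by $G=f(|\mathbf q|^2)\mathbf q$ for every nonconstant real analytic $f$.*

Either hypothesis of Theorem 1 excludes linear subsystems. We first show that this alone makes $Q$ affine in the field and its derivatives.

**Lemma 2.** *If there is no linear subsystem, every solution of Eq. (6) has the form*
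$$
Q=\sum_{j\ge1}(A_ju_j+\bar A_j\bar u_j)+Bu+b,\qquad B=A_0=\bar A_0, \tag{10}
$$
*with coefficients depending only on $(z,\bar z)$. They satisfy the following relations and their mirror images:*
$$
(\partial_v\hat M)A_j=A_j\,\partial_vM\quad(j\ge1),\qquad A_jF''=0\quad(j\ge2), \tag{11}
$$
$$
\partial_{\bar z}A_{j-1}=\hat MA_j-A_jM-\partial_z\partial_{\bar z}A_j-(\partial_zA_{j+1})M\quad(j\ge1), \tag{12}
$$
$$
\hat MBu=SF+B_{z\bar z}u,\qquad \hat Mb=b_{z\bar z},\qquad S\equiv\partial_zA_1+\partial_{\bar z}\bar A_1+B. \tag{13}
$$

*Proof.* We argue by descending induction on $j\ge1$. Assume that $A_i$ has entries in $\mathcal K$ for $i\ge j$, and that $A_iF''=0$ for $i>j$. This is trivially true for large $j$.

*Step 1: the next coefficient.* Only the term $i=j$ survives in the sum in Eq. (7). Hence $\bar DA_{j-1}$ equals the right-hand side of Eq. (12), which is of even type. By Lemma 1(b), $A_{j-1}$ has entries in $\mathcal K$, and Eq. (12) holds. Differentiating it with respect to $u$ gives the first relation in (11).

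*Step 2: an algebraic obstruction.* Let $j\ge2$ and suppose that $A_jF''\not\equiv0$. Equation (7) with $j-1$ in place of $j$ reads
$$
\bar DA_{j-2}=h-jA_j\,DM,
$$
where $h$ is of even type. Let $p$ be the largest integer such that $A=\partial_{\bar z}^pA_j$ satisfies $AF''\not\equiv0$, and put $J=\partial_{\bar z}^pA_{j-2}$.

Then $\bar DJ_{\bar z}$ is of even type, so $J_{\bar z}$ has entries in $\mathcal K$. After subtracting a matrix over $\mathcal K$ from $J$, we may assume that $J_{\bar z}=0$. Now $\bar DJ=\tilde h(z,u)-jA\,DM$ does not involve $\bar z$ and has weighted degree one. Lemma 1(a) gives
$$
J=\Lambda(u_2)+\tfrac12K(u_1,u_1)+\text{terms of lower weight},
$$
where $\Lambda$ is linear and $K$ is symmetric bilinear. Both are matrix-valued and depend only on $z$.

Comparing the terms of $\bar DJ$ linear in $u_1=v$, we find $\Lambda(Mv)+K(v,F)=-jA\,\partial_vM$. The odd part of this identity is
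$$
K(v,F)=-jA\,\partial_vM. \tag{14}
$$

*Step 3: closure under second derivatives.* Fix $(z,\bar z)$ such that $AF''\not\equiv0$, and put $T(v,w,y)=-K(v,y)w/j$. Then
$$
AF''(v,w)=T(v,w,F). \tag{15}
$$
By construction, $T$ is symmetric in its first and third arguments. The left-hand side of Eq. (15) is symmetric in $v,w$, and the values of $F$ span $\mathbb C^n$. Hence $T$ is totally symmetric. (Total symmetry of a coupling tensor also drives the perturbative argument of Ref. [12].)

If $Aw=0$, the first relation in (11), differentiated $p$ times in $\bar z$, gives $AF''(v,w)=(\partial_v\hat M)Aw=0$. So $T$ vanishes when its second argument lies in $\ker A$, and therefore also when its third does. Thus $T(v,w,F)$ is a linear function of $AF$. It follows that the complex span $\mathcal S$ of the components of $AF$ is mapped into itself by every second derivative with respect to $u$.

*Step 4: phase covariance.* Say that $\phi$ has charge $c$ if $\phi(e^{i\theta}\psi)=e^{ic\theta}\phi(\psi)$. Every $\phi\in\mathcal S$ is a sum of functions of charges $\pm1$.

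A fourth derivative of $\phi$ with respect to the variables $\psi_a$ lies in $\mathcal S$, but contains only the charges $-3$ and $-5$. It therefore vanishes. The same holds for the conjugate variables $\psi_a^*$, with charges $3$ and $5$. So $\mathcal S$ consists of odd polynomials.

Since $AF''\not\equiv0$, some element of $\mathcal S$ has degree at least three. Taking second derivatives repeatedly, we reach an element $\phi=\lambda\cdot AF$ of degree exactly three. With $\omega=\lambda\cdot T$, Eq. (15) gives
$$
\omega(v,w,F(u))=\phi''(v,w)=\phi'''(v,w,u),
$$
where $\phi'''$ is constant and $\omega\ne0$.

Let $R=\{r:\omega(\cdot,\cdot,r)=0\}$. The covectors $\omega(v,w,\cdot)$ span the annihilator of $R$. For $r\in R$ we have $\phi''(r,\cdot)\equiv0$, so the covectors $\phi'''(v,w,\cdot)$ lie in this annihilator too. Taking a basis of the annihilator as the rows of $P$, we obtain Eq. (4). This contradiction proves $A_jF''=0$ and completes the induction.

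Together with its mirror image, the induction gives Eq. (10). Equation (6) is now polynomial in the derivatives of $u$. Its derivative-free part is
$$
SF+B_{z\bar z}u+b_{z\bar z}=\hat M(Bu+b),
$$
and parity yields Eq. (13). ∎

We now prove the two theorems case by case.

### Case (i): Couplings with no linear combination of components

Under hypothesis (i), $A_jF''=0$ forces $A_j=0$. Thus $A_j=\bar A_j=0$ for $j\ge2$, which is Eq. (8).

Equation (12) then gives $A_1=A_1(z)$ and $B_{\bar z}=\hat MA_1-A_1M$, so $B_{\bar z\bar z}=0$. Likewise $\bar A_1=\bar A_1(\bar z)$ and $B_{zz}=0$. Applying $\partial_z^2$ to the first equation in (13) gives $A_1'''F=0$. Hence $A_1'''=0$, and in the same way $\bar A_1'''=0$.

For a multiplier, $M^Tb$ is independent of $u$. Then $b\cdot F$ is linear in $u$, so $b=0$. All coefficients of a multiplier are therefore polynomials of bounded degree, and the multipliers form a finite-dimensional space.

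This case allows gain and loss. For example, it covers $G_a=\sum_c\gamma_{ac}|q_c|^2q_a$ for every complex matrix $(\gamma_{ac})$ with no zero row.

### Case (ii): Conservative couplings

Here $\hat M=M$ is symmetric, and some components may obey equations that are linear but coupled to the others. Let $\mathcal L$ be the common kernel of all the matrices $\partial_vM(u)$. Then $\mathcal L^\perp$ is the sum of their ranges. Let $\Pi$ be the orthogonal projection onto $\mathcal L^\perp$, and let $M_0$ be one fixed value of $M$. Subspaces are complexified where needed.

On $\mathcal L$ we have $M=M_0$, so $\lambda\cdot F=(M_0\lambda)\cdot u$ for $\lambda\in\mathcal L$. The absence of a linear subsystem has two consequences.

- **(I)** The space $\mathcal L$ contains no nonzero $M_0$-invariant subspace. A basis of one would give the rows of $P$ in Eq. (4).
- **(II)** A solution $\tilde Q$ of Eq. (6) with $\Pi\tilde Q=0$ vanishes. Indeed, $D\bar D\tilde Q=M_0\tilde Q$ shows that the span of its values is $M_0$-invariant, and (I) applies.

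By Eq. (11), $\Pi A_j=A_j\Pi=0$ for $j\ge2$. Also, $A_1$ commutes with every $\partial_vM$, and hence with $\Pi$. The second equation in (13) gives $\Pi b=0$, so $b=0$ by (II). Differentiating the first equation in (13) along $\lambda\in\mathcal L$ shows that $MB\lambda$ is independent of $u$, so $B\mathcal L\subset\mathcal L$. Consequently
$$
\Pi Q=\alpha u_1+\bar\alpha\bar u_1+\beta u,\qquad \alpha=\Pi A_1\Pi,\quad\bar\alpha=\Pi\bar A_1\Pi,\quad\beta=\Pi B\Pi .
$$
Multiplying Eq. (12) by $\Pi$ on both sides, for $j=2$ and $j=1$, we get
$$
\alpha_{\bar z}=0,\qquad\beta_{\bar z}=[\Pi M\Pi,\alpha]. \tag{16}
$$

We next show that $\beta_{\bar z}=0$. A real operator $C$ on $\mathcal L^\perp$ that commutes with every $\partial_vM$ satisfies
$$
V'''(Cv,w,y)=V'''(v,C^Tw,y)=V'''(v,w,Cy)=V'''(C^Tv,w,y).
$$
Thus $C=C^T$. These operators form an algebra of symmetric matrices, which is necessarily commutative. Let $\mathcal L^\perp=\bigoplus E_i$ be the decomposition into its joint eigenspaces. Then $F''(E_i,\cdot)\subset E_i$, and $F''(E_i,E_l)=0$ for $i\ne l$.

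The operator $\alpha$ is scalar on each $E_i$, so the diagonal blocks of $\beta_{\bar z}$ vanish by Eq. (16). For the other blocks, apply $\partial_v\partial_w$ to the first equation in (13), with $v\in E_i$, $w\in E_l$ and $i\neq l$. This gives
$$
F''(v,Bw)+F''(w,Bv)=0.
$$
The two terms lie in $E_i$ and $E_l$ respectively, so both vanish. As $v\in E_i$ is arbitrary, $Bw$ has no component in $E_i$. Thus $\beta$ is block diagonal, and $\beta_{\bar z}=0$.

It follows that $\Pi B_{\bar z}=0$, so $MB_{\bar z}u$ is linear in $u$. By Eq. (13), $S_{\bar z}F$ is linear as well. Hence $S_{\bar z}\Pi=0$, which gives $\bar\alpha_{\bar z\bar z}=0$. With the mirror relations, we find that $\Pi$ annihilates the explicit partial derivatives $Q_{zz}$, $Q_{z\bar z}$ and $Q_{\bar z\bar z}$. Each of these solves Eq. (6), so (II) gives
$$
Q_{zz}=Q_{z\bar z}=Q_{\bar z\bar z}=0. \tag{17}
$$

Suppose that the highest nonzero coefficient is $A_m$ with $m\ge2$. Equation (12) gives successively
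$$
\partial_{\bar z}A_m=0,\qquad\partial_{\bar z}A_{m-1}=[M_0,A_m],\qquad\partial_{\bar z}^2A_{m-2}=[M_0,[M_0,A_m]].
$$
The last expression vanishes by Eq. (17). Since $M_0$ is diagonalizable, $[M_0,A_m]=0$. The range of $A_m$ is then an $M_0$-invariant subspace of $\mathcal L$, contradicting (I). With the mirror argument this proves Eq. (8), and Eq. (17) gives finite dimensionality.

For the converse, suppose that Eq. (4) holds with real $P$. Then $MP^T=P^TM_1^T$, so $M$ preserves the range of $P^T$ and is constant there. The orthogonal projection $w$ of $u$ onto this range obeys a linear equation with a constant symmetric matrix. Hence $Q=\partial_x^mw$ is a symmetry for every $m$ and a multiplier for every odd $m$. Theorem 1 is proved. ∎

### Case (iii): Indecomposable conservative couplings

By the last paragraph, a linear subsystem would provide a line invariant under every $M(u)$. Since $n\ge2$, there is none, and Case (ii) applies.

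A real matrix commuting with every $M(u)$ restricts to a symmetric operator on $\mathcal L^\perp\ne0$. It therefore has a real eigenvalue. The corresponding eigenspace is invariant, so the matrix is scalar. The same conclusion follows for complex matrices by taking real and imaginary parts.

Equation (12) and its mirror image now read $A_1=A_1(z)$, $\bar A_1=\bar A_1(\bar z)$, $B_{\bar z}=[M,A_1]$ and $B_z=[M,\bar A_1]$. By Eq. (17), the constant matrix $\bar A_1'$ commutes with $M$, so it is a scalar $c$. Then $Q_{\bar z}-c\bar u_1=B_{\bar z}u$ solves Eq. (6) and is annihilated by $\Pi$. By (II), $B_{\bar z}=0$, and so $A_1$ is scalar.

With the mirror argument, $B$ is constant and $A_1,\bar A_1$ are scalar affine functions. Since
$$
zu_1+\bar z\bar u_1=tu_t+xu_x,\qquad \varkappa(zu_1-\bar z\bar u_1)=tu_x-kxu_t,
$$
Eqs. (10) and (13) become Eq. (9). Direct substitution shows that every such $Q$ is a symmetry.

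The first three terms of $Q$ in Eq. (9) are multipliers, with the currents listed in Table 1. Modulo total divergences,
$$
Q\cdot\Delta\equiv-k\,u_t\cdot Bu_t-u_x\cdot Bu_x+2\mu V-Bu\cdot F .
$$
The Euler–Lagrange expression of the right-hand side can vanish only if $B^T=-B$. In that case $\nabla(Bu\cdot F)=MBu-BF=2\mu F$, so the right-hand side is constant and $Q$ is a multiplier.

The matrix $B$ determines $\mu$, and the generator of phase rotations is always an admissible $B$. The number of conservation laws therefore lies between $4$ and $3+\dim\mathfrak{so}(2N)=3+N(2N-1)$.

### Case (iv): $G=f(|\mathbf q|^2)\,\mathbf q$

Put $s=|u|^2$ and $g=f+1/(4k)$. Then $F=-g(s)u$ and $M=-gI-2g'uu^T$. On a sphere where $g'\ne0$, the matrices $uu^T$ have no common proper nonzero invariant subspace. So the system is indecomposable.

The condition in Eq. (9) becomes $g'(s)\,u\cdot Bu=\mu g(s)$. Every antisymmetric $B$ satisfies it with $\mu=0$, which completes the proof of Theorem 2. ∎

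The same condition forces the symmetric part of $B$ to be a scalar $\nu$ with $\nu sg'=\mu g$. Hence there is one further symmetry, a scaling, precisely when $f(s)=g_0s^\sigma-1/(4k)$. It gives no conservation law.

**Table 1.** All conservation laws $D_t\mathcal T+D_x\mathcal X=0$ in Case (iv). The first three rows hold for every conservative system.

| Multiplier | Density $\mathcal T$ | Flux $\mathcal X$ |
|---|---|---|
| $u_t$ | $\mathcal T_1=\frac k2u_t\cdot u_t-\frac12u_x\cdot u_x-V$ | $\mathcal X_1=u_t\cdot u_x$ |
| $u_x$ | $\mathcal T_2=k\,u_t\cdot u_x$ | $\mathcal X_2=\frac12u_x\cdot u_x-\frac k2u_t\cdot u_t-V$ |
| $kxu_t-tu_x$ | $kx\mathcal T_1-t\mathcal T_2$ | $kx\mathcal X_1-t\mathcal X_2$ |
| $Bu$, with $B^T=-B$ | $k\,Bu\cdot u_t$ | $Bu\cdot u_x$ |

In particular, the four point symmetries of Ref. [5] exhaust the generalized symmetries of Eq. (1), and this equation has exactly four local conservation laws.

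## 4. Symmetry reductions of the nonlinear Helmholtz equation (1)

We keep the names of the generators used in Ref. [5]. In terms of $\psi$, the generator $X_3$ is the phase rotation, and
$$
Y_1\equiv X_1-\frac{X_3}{2k}=\partial_t,\qquad X_2=\partial_x,\qquad X_4=2kx\,\partial_t-2t\,\partial_x .
$$
Any generator containing $X_4$ is conjugate, by a translation, to a multiple of $X_4+aX_3$. The adjoint action cannot change $a$, because the derived algebra is spanned by $Y_1$ and $X_2$. The subalgebras with $a\ne0$ are missing from the list in Ref. [5].

The generator $X_3$ alone gives no reduction, so Table 2 is complete. In it, $\delta=c_1^2+kc_2^2$ with $(c_1,c_2)\ne(0,0)$, and $\vartheta$ is a local primitive of the closed form $(x\,dt-t\,dx)/(2y)$.

**Table 2.** Subalgebras, invariants and invariant solutions of Eq. (1).

| Case | Subalgebra | Invariant | $\psi$ |
|---|---|---|---|
| (i) | $c_1Y_1+c_2X_2+c_3X_3$, $\delta\ne0$ | $\tau=c_1x-c_2t$ | $e^{ic_3(c_1t+kc_2x)/\delta}\,W(\tau)$ |
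| (ii) | $c_1Y_1+c_2X_2+c_3X_3$, $\delta=0$ | $\tau=c_1x-c_2t$ | $e^{ic_3t/c_1}\,W(\tau)$ |
| (iii) | $X_4+aX_3$ | $y=kx^2+t^2$ | $e^{ia\vartheta}\,w(y)$ |

### Case (i): Non-characteristic travelling waves

The reduced equation is
$$
W''+\Omega W+\Gamma|W|^2W=0, \tag{18}
$$
with the constants $\Omega=1/(4k\delta)-kc_3^2/\delta^2$ and $\Gamma=\gamma/\delta$.

### Case (ii): Characteristic travelling waves

This case requires $k<0$, and gives
$$
\frac{2ikc_2c_3}{c_1}W'=\Big(\frac1{4k}-\frac{kc_3^2}{c_1^2}+\gamma|W|^2\Big)W .
$$
If $c_3\ne0$, then $|W|^2$ is constant and the solutions are plane waves. If $c_3=0$, the equation is algebraic.

### Case (iii): Rotational reductions

Substitution gives
$$
yw''+w'+\Big(\frac1{16k^2}-\frac{a^2}{16ky}\Big)w+\frac{\gamma}{4k}|w|^2w=0. \tag{19}
$$
For $a=0$, Case (iv) of Ref. [5] has $\frac12w'$ in place of $w'$. The correct coefficient is $1$, since $(k\partial_t^2+\partial_x^2)\,w(y)=4k(yw''+w')$.

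The substitution $y=\tau^3$, $w=|\tau|^{-1/2}W(\tau)$ brings Eq. (19) to the form (18), with
$$
\Omega(\tau)=\frac{9\tau}{16k^2}+\frac{4k-9a^2}{16k\tau^2},\qquad\Gamma=\frac{9\gamma}{4k}\operatorname{sgn}y. \tag{20}
$$
For the singularity analysis we continue the real and imaginary parts $W_1,W_2$ of $W$ to complex $\tau$.

**Theorem 3.** *The reduction in Case (i) has the Painlevé property. The reduction in Case (iii) has it if and only if $9a^2=4k$. For every $a$, each first integral in Case (iii) that is rational in $W_1,W_2,W_1',W_2'$, with coefficients analytic in $\tau$, is functionally dependent on $\ell=W_1W_2'-W_1'W_2$.*

Appendices B and C contain the proof. Thus the reduction by $X_4$ is not Painlevé integrable, and the energy-type integral given for it in Ref. [5] has no counterpart for the correct equation.

The exceptional value of $a$ corresponds to winding number $\pm1/3$ and leads to the second Painlevé equation. Reductions of this kind are known for the cylindrical NLS equation [15, 16], and we claim no novelty for that mechanism.

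## 5. Comparison with the nonlinear Schrödinger and sine-Gordon equations

For $k=0$, Eq. (1) has infinitely many local conservation laws. By Theorem 2, exactly four remain for every $k\neq0$, however small. No other nonconstant real analytic response $f$ restores a fifth.

The accelerating reduction of the NLS equation by $X_4+cX_1$ has the Painlevé property [5]. For $k\ne0$ this generator is conjugate to $X_4+(c/2k)X_3$. By Theorem 3, the property persists only when $9c^2=16k^3$.

Our proof also shows how the sine-Gordon equation escapes. For a single real field, Eq. (14) says that $F''$ is a constant multiple of $F$. Its odd solutions give the linear, sine-Gordon and sinh-Gordon equations, in agreement with Ref. [7].

For several real fields there is no such escape, even without phase covariance. Let $F=\nabla V$ be indecomposable with $n\ge2$, where $V$ is even and analytic on a connected open set symmetric about the origin. Apart from oddness of $F$, phase covariance entered the derivation of Eq. (9) only in Step 4 of Lemma 2. That step can be replaced as follows.

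By Eq. (14), each entry of $AM$ has gradient $K_{ab}F$, with a symmetric matrix $K_{ab}$. Its Hessian $K_{ab}M$ is symmetric, so $K_{ab}$ commutes with every $M(u)$. The real and imaginary parts of $K_{ab}$ then have invariant eigenspaces, so $K_{ab}$ is a scalar $\kappa_{ab}$. Symmetry of $\partial_c(AM)_{ab}$ in $b,c$ gives $\kappa_{ab}F_c=\kappa_{ac}F_b$. The components of $F$ are independent and $n\geq2$, so $\kappa_{ab}=0$ and $AF''=0$.

Hence *an indecomposable Klein–Gordon system (3) with an even analytic potential and at least two real fields has only the point symmetries (9).*

## 6. Conclusions

We have classified the local symmetries and conservation laws of phase-covariant NLH systems at all orders. A conservative system has higher ones exactly when a linear subsystem splits off. An indecomposable one has only point symmetries and at most $3+N(2N-1)$ conservation laws. This proves, in the sense of local symmetries and conservation laws, the non-integrability stated in Ref. [5], and extends it to any number of components and to general analytic nonlinearities. For the Kerr equation we have also determined exactly which reductions have the Painlevé property.

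Two questions remain open. We have not considered nonlocal symmetries or Lax pairs as such. For non-conservative systems that have no linear subsystem but violate condition (i) of Theorem 1, we have proved only the affine form (10).

## Appendix A. Proof of Lemma 1

Fix $r\ge1$. For each fixed $u$ in the ball under consideration,
$$
X_u=\partial_{\bar z}+\sum_{j=1}^r(D^{j-1}F)\cdot\partial_{u_j}
$$
is a polynomial vector field of weight $-1$ on the space $\mathbb C^d$ with coordinates $(\bar z,u_1,\dots,u_r)$. Let $\mathfrak g$ be the complex Lie algebra generated by these fields. It is spanned by homogeneous fields of negative weight, so it is finite-dimensional.

*No nonconstant polynomial is annihilated by $\mathfrak g$.* Otherwise, take a homogeneous such polynomial $I$ of least positive weight $m$. It must involve some $u_j$, since $X_u$ acts as $\partial_{\bar z}$ on polynomials in $\bar z$ alone. Its derivatives with respect to $\bar z$ and to the highest $u_j$ present are again annihilated by $\mathfrak g$. They have lower weight, so they are constant. Thus $I=\lambda\cdot u_m+\cdots$ with $\lambda\ne0$.

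If $m=1$, the equation $X_uI=0$ says that $\lambda\cdot F$ is constant. If $m\ge2$, then $I_{\bar z}=0$ and $\partial I/\partial u_{m-1}=Cu_1$ for a constant matrix $C$. Differentiating $X_uI=0$ with respect to $u_{m-1}$ gives $CF+M^T\lambda=0$. By parity $M^T\lambda=0$, so again $\lambda\cdot F$ is constant. Being odd, it vanishes, which contradicts the independence of the components of $F$.

*The fields of $\mathfrak g$ span $\mathbb C^d$ at the origin.* The argument is an elementary form of a classical fact about invariants of unipotent groups [17]. Suppose that they span a space of dimension $e<d$, with basis given by the values of $Z_1,\dots,Z_e\in\mathfrak g$. The local orbit through the origin is parametrized by
$$
(s_1,\dots,s_e)\mapsto\exp(s_1Z_1)\cdots\exp(s_eZ_e)(0).
$$
This map is polynomial, because the $Z_i$ lower weighted degree. Its $d$ components are algebraically dependent, so some nonzero polynomial vanishes on the orbit.

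The fields of $\mathfrak g$ are tangent to the orbit, so they preserve the set of polynomials vanishing on it. A nonzero element of least weighted degree in this set is therefore annihilated by $\mathfrak g$. It is nonconstant, which contradicts the previous step.

*Proof of (a).* Choose homogeneous $Z_1,\dots,Z_d\in\mathfrak g$ that are independent at the origin. Their determinant is a weighted homogeneous polynomial that does not vanish there, so it is a nonzero constant. Each coordinate derivative is therefore a combination of the $Z_i$ with homogeneous polynomial coefficients.

Now let $\bar DJ=h$. We have $[\partial_{\bar u_{j+1}},\bar D]=\partial_{\bar u_j}$ for $j\geq0$. Descending induction shows that $J$ involves neither the $\bar u_j$ nor $u$. Hence, for large $r$, we have $X_uJ=h$ for each value of $u$.

Each $X_u$ lowers weighted degree by one, so every product of $p+2$ of these fields annihilates $J$. A coordinate derivative of total weight at least $p+2$ is a combination, with polynomial coefficients, of products of at least $p+2$ such fields. It therefore annihilates $J$, which proves (a). The case $h=0$ corresponds to $p=-1$.

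*Proof of (b).* We use induction on the degree of $h$ in $\bar z$, starting from $h=0$. Since $\bar DJ_{\bar z}=h_{\bar z}$, we have $J_{\bar z}\in\mathcal K$. After subtracting an element of $\mathcal K$ from $J$, neither $J$ nor $h$ involves $\bar z$. Part (a) gives $J=\lambda(z)\cdot u_1+c(z)$. Then $h=\lambda\cdot F$ is both even and odd, so $\lambda=0$. ∎

## Appendix B. Painlevé analysis of the ODE (18)

Put $\rho=W_1^2+W_2^2$ and $H=W_1'^2+W_2'^2+\Omega\rho+\Gamma\rho^2/2$. Along solutions, $\ell'=0$ and $H'=\Omega'\rho$. We show that the Painlevé property holds exactly when $\Omega''\equiv0$. For the function (20), this condition is $9a^2=4k$.

Suppose that $\Omega''\equiv0$. If $\chi=W_1+iW_2$ is not identically zero, then $Y=\chi'/\chi$ satisfies $Y'=-Y^2-\Omega-\Gamma\rho$, while $\rho'=2\rho Y-2i\ell$. Therefore
$$
Y''=2Y^3+2\Omega Y-\Omega'+2i\Gamma\ell .
$$
For constant $\Omega$, the solutions are elliptic functions or their degenerations. Otherwise this is a rescaled second Painlevé equation, all of whose solutions are meromorphic in $\mathbb C$ [18]. In both cases the poles of $Y$ are simple with residues $\pm1$, so $\chi$ is meromorphic. The same argument applies to $W_1-iW_2$.

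Now suppose that $\Omega''(\tau_0)\ne0$. We use Painlevé's small-parameter method. Set $\tau=\tau_0+\epsilon s$, $W_1=\epsilon^{-1}U(s)$ and $W_2=0$. Then
$$
U''+\epsilon^2\Omega(\tau_0+\epsilon s)U+\Gamma U^3=0 .
$$
Take $U(1)=-U'(1)=c$, where $c^2=-2/\Gamma$. For $\epsilon=0$ the solution is $c/s$. For small $\epsilon$ it can therefore be continued once around $|s|=1$, and $U=c/s+O(\epsilon^2)$ along the path. Around this loop $H$ changes by
$$
\epsilon^{-1}\oint\Omega'(\tau_0+\epsilon s)\,U^2\,ds=2\pi i\,c^2\,\Omega''(\tau_0)+O(\epsilon)\ne0 .
$$
So there are solutions that are multivalued along arbitrarily small loops about a regular point of the equation, and the Painlevé property fails. ∎

## Appendix C. First integrals of the rotational reductions

Rescale $W$ so that $\Gamma=2$. Give $W$ weight $1$ and $W'$ weight $2$. The derivative along solutions is
$$
Z=Z_0+\partial_\tau-\Omega\,W\cdot\partial_{W'},\qquad Z_0=W'\cdot\partial_W-2\rho\,W\cdot\partial_{W'} .
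$$
The three terms of $Z$ change weight by $1$, $0$ and $-1$.

The field $Z_0$ has the integrals $\ell$ and $H_0=H-\Omega\rho$. Along its flow $\rho'^2=-4\rho^3+4H_0\rho-4\ell^2$, so $-\rho$ is generically a Weierstrass function $\wp(s)$. A rational function of $W,W'$ has a Laurent expansion in $\chi=W_1+iW_2$ whose coefficients are rational in $\rho,\rho',\ell$. The field $Z_0$ preserves each power of $\chi$. Two facts follow.

**(1)** *Every rational integral of $Z_0$ is a rational function of $H_0$ and $\ell$.* Suppose that it contained a term in $\chi^l$ with $l\ne0$. On generic real orbits, the angle swept in one period of $\rho$ would then be a multiple of $2\pi/l$. But near circular orbits this angle tends to $\pm2\pi/\sqrt6$, an irrational multiple of $2\pi$. The remaining term is constant on the elliptic curves, so it depends only on $H_0$ and $\ell$.

**(2)** *If $J$ is rational and $Z_0J=c_1+c_2\rho$, with $c_1,c_2$ functions of $H_0$ and $\ell$, then $c_1=c_2=0$.* Along a generic orbit, the $\chi^0$ term of $J$ is an elliptic function. It equals $c_1s+c_2\zeta(s)$ plus a constant. An elliptic function cannot have a single simple pole in a period parallelogram, so $c_2=0$, and then $c_1=0$.

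Let $ZI=0$, and expand $I$ in homogeneous rational terms of decreasing weight. By (1), the leading term is $\Phi_d(\tau,H_0,\ell)$, of some weight $d$. Subtract $\Phi_d(\tau,H,\ell)$ from $I$ and use
$$
Z\,\Phi(\tau,H,\ell)=\partial_\tau\Phi+\Omega'\rho\,\partial_H\Phi .
$$
If $J_{d-1}$ is the term of weight $d-1$ in the remainder, the equation at weight $d$ is $Z_0J_{d-1}+\partial_\tau\Phi_d=0$. By (2) and (1), $\partial_\tau\Phi_d=0$ and $J_{d-1}=\Phi_{d-1}(\tau,H_0,\ell)$.

Repeating the subtraction gives $\partial_\tau\Phi_{d-1}=0$ and a next term $\Phi_{d-2}$. One more subtraction gives, at weight $d-2$,
$$
Z_0J_{d-3}+\partial_\tau\Phi_{d-2}+\Omega'\rho\,\partial_H\Phi_d=0 .
$$
By Eq. (20), $\Omega'\not\equiv0$. Hence (2) yields $\partial_H\Phi_d=0$.

The leading term of $I$ is thus a constant multiple of a power of $\ell$, and is itself an integral. Subtracting it and iterating, we find that $I$ is a formal Laurent series in $1/\ell$ with constant coefficients. Therefore $dI\wedge d\ell=0$, which completes the proof of Theorem 3. ∎

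## References

[1] P.J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.

[2] J.M. Christian, G.S. McDonald, R.J. Potton, P. Chamorro-Posada, Helmholtz solitons in power-law optical materials, Phys. Rev. A 76 (2007) 033834.

[3] J.M. Christian, G.S. McDonald, P. Chamorro-Posada, Bistable Helmholtz bright solitons in saturable materials, J. Opt. Soc. Am. B 26 (2009) 2323–2330.

[4] K. Tamilselvan, T. Kanna, A. Khare, Nonparaxial elliptic waves and solitary waves in coupled nonlinear Helmholtz equations, Commun. Nonlinear Sci. Numer. Simul. 39 (2016) 134–148.

[5] K. Sakkaravarthi, A.G. Johnpillai, A. Durga Devi, T. Kanna, M. Lakshmanan, Lie symmetry analysis and group invariant solutions of the nonlinear Helmholtz equation, Appl. Math. Comput. 331 (2018) 457–472. Comparisons refer to arXiv:1803.01622.

[6] K. Tamilselvan, T. Kanna, A. Govindarajan, On the integrability aspects of nonparaxial nonlinear Schrödinger equation and the dynamics of solitary waves, arXiv:2007.10956.

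[7] A.V. Zhiber, A.B. Shabat, Klein–Gordon equations with a nontrivial group, Sov. Phys. Dokl. 24 (1979) 607–609.

[8] A.G. Meshkov, Symmetries of scalar fields. I, II, Theor. Math. Phys. 55 (1983) 445–450; 57 (1983) 1209–1216.

[9] A.G. Meshkov, Symmetries of scalar fields. III. Two-dimensional integrable models, Teor. Mat. Fiz. 63 (1985) 323–332.

[10] A.G. Meshkov, Vector hyperbolic equations with higher symmetries, Theor. Math. Phys. 161 (2009) 1471–1484.

[11] B.S. Getmanov, Integrable two-dimensional Lorentz-invariant nonlinear model of a complex scalar field (complex sine-Gordon II), Theor. Math. Phys. 48 (1981) 572–579.

[12] B. Gabai, D. Mazáč, A. Shieber, P. Vieira, Y. Zhou, No particle production in two dimensions: recursion relations and multi-Regge limit, arXiv:1803.03578.

[13] S.C. Anco, G. Bluman, Direct construction method for conservation laws of partial differential equations. Part II: General treatment, Eur. J. Appl. Math. 13 (2002) 567–585.

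[14] A.N. Leznov, V.G. Smirnov, A.B. Shabat, The group of internal symmetries and the conditions of integrability of two-dimensional dynamical systems, Theor. Math. Phys. 51 (1982) 322–330.

[15] L. Gagnon, P. Winternitz, Exact solutions of the cubic and quintic nonlinear Schrödinger equation for a cylindrical geometry, Phys. Rev. A 39 (1989) 296–306.

[16] L.A. Toikka, J. Hietarinta, K.-A. Suominen, Exact soliton-like solutions of the radial Gross–Pitaevskii equation, J. Phys. A 45 (2012) 485203.

[17] M. Rosenlicht, On quotient varieties and the affine embedding of certain homogeneous spaces, Trans. Amer. Math. Soc. 101 (1961) 211–223.

[18] V.I. Gromak, I. Laine, S. Shimomura, *Painlevé Differential Equations in the Complex Plane*, de Gruyter, 2002.
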